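\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}

\title[A short proof of relaxation for Winfree oscillators]{A short proof of exponential relaxation for\\ Winfree oscillators on spheres and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34C15, 34D06, 15A45}
\keywords{Winfree model, unitary group, trace inequality, Clifford algebra, exponential convergence}

\begin{document}

\begin{abstract}
We give one short proof of the relaxation theorems of Ha, Lee, Lee, Lee, and Ryoo for Winfree oscillators on spheres and unitary groups, general unitary influence functions included. The coupling thresholds, entrance-time bounds, norms, and rates are unchanged. The key trace inequality, previously deduced from Wielandt's theorem on sums of normal matrices, follows from the fact that a unitary matrix has normalized trace of modulus at most one. No eigenvalue is differentiated. The sphere model requires no estimates of its own, because a linear isometry turns it into a unitary model with a commutator term that affects none of the constants.
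\end{abstract}

\maketitle

\section{Introduction}

Strong coupling can bring a whole population of oscillators to rest. A basic example is the model of Winfree \cite{Win},
\begin{equation}\label{A-1}
\dot\theta_i=\nu_i-\frac{\kappa}{N}\sum_{j=1}^N(1+\cos\theta_j)\sin\theta_i,\qquad i\in[N]\coloneqq\{1,\dots,N\}.
\end{equation}
Ha, Park, and Ryoo \cite{HPR} proved that its solutions converge exponentially above an explicit coupling threshold depending on the initial phases; see \cite{Ryoo} for convergence from almost every initial state. Versions with localized influence were studied on spheres by Park \cite{Park}, and on special orthogonal groups by Ha, Lee, Lee, Lee, and Ryoo \cite{SO}. In \cite{HLLLR}, the latter authors extended the theorem of \cite{HPR}, with its constants, to spheres and unitary groups.

The proofs in \cite{HLLLR} treat the two geometries separately, and the unitary case rests on two results of spectral theory. Trapping uses a formula for directional derivatives of ordered eigenvalues \cite{HL}. Contraction uses a trace inequality \cite[Lemma 4.1]{HLLLR} whose proof, due to Hein\"avaara, combines Wielandt's separation theorem \cite{Wie} with Weyl's comparison of eigenvalues and singular values. This raises two questions:
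\begin{itemize}
\item Can the same constants be reached without these spectral results?
\item Are the sphere theorem and the unitary theorem a single statement?
\end{itemize}

\subsection*{Main results of this paper}
We answer both questions affirmatively, and prove Theorems 3.1, 4.1, and 5.1 of \cite{HLLLR} at full strength. There are four simplifications.

First, the trace inequality is reduced to $\Re\tr(V^\dagger U)\le\tr\one$ for unitary $U,V$ (Lemma~\ref{L3.1}). Second, one linear barrier, tested on a fixed vector, gives both invariance and entrance (Lemma~\ref{L3.2}). Third, the ensemble is regarded as one block-diagonal matrix, so that a single estimate covers all mixed norms without cases (Lemma~\ref{L3.3}). Fourth, the sphere model in every dimension is an invariant subsystem of the same matrix equation (Lemma~\ref{L4.1}). Apart from basic ODE theory, we use only the diagonalization of a unitary matrix, the norm inequalities \eqref{A-2} below, and Banach's fixed point theorem.

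Several ingredients are borrowed. The order of the argument, trapping followed by contraction, is that of \cite{HPR,HLLLR}. The difference equation and its two-sided expansion in Lemma~\ref{L3.3} are adapted from \cite[Lemma 4.5]{HLLLR}, and the block-diagonal form extends the observation in \cite[Section 4]{HLLLR} that \eqref{A-1} is an equation for one diagonal matrix. Freezing an eigenvector at a first contact is the usual device in matrix maximum principles, as in \cite[Section 9]{Ham}; a stationary version occurs in \cite[Proposition 4.1]{HLLLR}. The gamma matrices and their commutator identity are classical \cite{BW}, and sphere and matrix models of Kuramoto type have been linked through $\mathbb S^3\cong\mathrm{SU}(2)$ since Lohe \cite{Lohe}; see also \cite[Section 4]{CJM}. To our knowledge, the proof of the trace inequality and the reduction of the sphere theorem to the matrix case are new.

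\subsection*{Organization of the rest of the paper}
Section~\ref{sec:2} states the three theorems. Section~\ref{sec:3} proves the unitary ones, and Section~\ref{sec:4} deduces the sphere theorem. Section~\ref{sec:5} comments on the scope of the argument. Appendix~\ref{app} covers the local theorem on general manifolds.

\medskip
\noindent\textbf{Gallery of Notation}:
We write $|x|$ for Euclidean length, $\one$ for an identity matrix, and $D^+$ for the upper right Dini derivative. Let $\mathcal A$ be the algebra of block-diagonal matrices $W=\diag(W_1,\dots,W_N)$ with $W_i\in\mathbb C^{d\times d}$, and let $\tau(W)=\tr W/(Nd)$. For $X=(x_1,\dots,x_N)$, $W\in\mathcal A$, and $1\le p,q\le\infty$, put
\[
\|X\|_q\coloneqq\Big(\frac1N\sum_{i=1}^N|x_i|^q\Big)^{1/q},\qquad
\|W\|_{q,p}\coloneqq d^{-1/p}\Big(\frac1N\sum_{i=1}^N\|W_i\|_{S_p}^q\Big)^{1/q},
\]
with maxima when $q=\infty$. Here $\|\cdot\|_{S_p}$ is the $\ell^p$-norm of the singular values. The factor $d^{-1/p}$ is absent in \cite{HLLLR}, but it cancels from the relaxation estimate. For $P,W,Q\in\mathcal A$,
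\begin{equation}\label{A-2}
\begin{gathered}
\|PWQ\|_{q,p}\le\|P\|_{\op}\|W\|_{q,p}\|Q\|_{\op},\\
|\tau(W)|\le\|W\|_{1,1}\le\|W\|_{q,p}\le\|W\|_{\op}.
\end{gathered}
\end{equation}
These follow from the ideal property of Schatten norms and $|\tr W_i|\le\|W_i\|_{S_1}$ in each block \cite[Chapter IV]{Bha}, together with the monotonicity of power means.

For a unitary matrix $U$ of any size, $\rho(U)\in[0,\pi]$ denotes the largest absolute value of an argument of an eigenvalue. Diagonalizing $U$ gives
\begin{equation}\label{A-3}
\cos\rho(U)=\min_{|\xi|=1}\Re(\xi^\dagger U\xi).
\end{equation}
In particular, $\rho$ is continuous. Rescaling the arguments shows that $\{\rho\le\beta\}$ is the closure of $\{\rho<\beta\}$ for $0<\beta<\pi$.

\section{Previous models and relaxation results}\label{sec:2}

This section records the statements from \cite{HLLLR} that we shall prove. The angle called $\alpha^\infty$ there is called $a$ here.

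\subsection{The Winfree unitary model}
Given skew-Hermitian matrices $\Omega_i$ and an influence function $I:\mathrm U(d)\to\mathbb R$, the model is
\begin{equation}\label{B-1}
\dot U_i=\Omega_iU_i+\frac{\kappa}{2N}\sum_{j=1}^NI(U_j)(\one-U_i^2),\qquad U_i\in\mathrm U(d),\quad i\in[N].
\end{equation}
We identify a configuration with $U=\diag(U_1,\dots,U_N)$, so that $\rho(U)=\max_i\rho(U_i)$.

The function $g(\theta)=(1+\cos\theta)\sin\theta$ has derivative $(2\cos\theta-1)(1+\cos\theta)$ and vanishes at $0$ and $\pi$. For $\alpha\in(\pi/3,\pi)$ we may therefore define $a$ and $\mu$ by
\begin{equation}\label{B-2}
a\in(0,\pi/3),\qquad g(a)=g(\alpha),\qquad \mu\coloneqq(2\cos a-1)(1+\cos a)>0.
\end{equation}

\begin{theorem}[{\cite[Lemma 4.4, Proposition 4.1, Theorem 4.1]{HLLLR}}]\label{T2.1}
Let $I(U_j)=1+d^{-1}\Re\tr U_j$, let $\alpha,a,\mu$ be as in \eqref{B-2}, and suppose that
\[
\delta\coloneqq\kappa g(\alpha)-\max_i\|\Omega_i\|_{\op}>0.
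\]
Then \eqref{B-1} has the following properties.
\begin{enumerate}
\item \emph{(Finite-time entrance)}: every solution with $\rho(U(0))\le\alpha$ is global, and there is $T\in[0,\pi/\delta)$ such that $\rho(U(t))<a$ for $t\ge T$. If $\rho(U(0))<a$, then $T=0$ is allowed.
\item \emph{(Equilibrium)}: exactly one equilibrium $U^\infty$ lies in $\{\rho\le\alpha\}$, and $\rho(U^\infty)<a$.
\item \emph{(Exponential relaxation)}: for $U$ and $T$ as in \emph{(1)} and all $1\le p,q\le\infty$,
\[
\|U(t)-U^\infty\|_{q,p}\le e^{-\kappa\mu(t-T)}\|U(T)-U^\infty\|_{q,p},\qquad t\ge T.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.1]{HLLLR}}]\label{T2.2}
For every $\beta\in(0,\pi)$, let $I$ be Lipschitz on $\{\rho<\beta\}\subset\mathrm U(d)$ for the $S_1$-norm, with constant $\Lip_\beta I$. Let $I\ge J\circ\rho$, where $J:[0,\pi]\to[0,\infty)$ is continuous and non-increasing. Assume that $J(\theta)\sin\theta$ increases strictly on $(0,\theta_*]$, decreases strictly on $[\theta_*,\pi]$, and takes equal values at $a\in(0,\theta_*)$ and $\alpha\in(\theta_*,\pi)$. If
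\[
\delta\coloneqq\kappa J(\alpha)\sin\alpha-\max_i\|\Omega_i\|_{\op}>0,\qquad
\mu\coloneqq J(a)\cos a-d\,(\Lip_aI)\sin a>0,
\]
then \emph{(1)--(3)} hold for \eqref{B-1} with these constants.
\end{theorem}

\subsection{The Winfree sphere model}
Given real skew-symmetric matrices $A_i$ and an entrainment point $x_*\in\mathbb S^{d-1}$, the model is
\begin{equation}\label{B-3}
\dot x_i=A_ix_i+\frac{\kappa}{N}\sum_{j=1}^N\big(1+\langle x_j,x_*\rangle\big)\big(x_*-\langle x_i,x_*\rangle x_i\big),\qquad i\in[N].
\end{equation}
The vector field is smooth and tangent to the compact manifold $(\mathbb S^{d-1})^N$, so it defines a global flow there. Put $\rho(X)=\max_i\arccos\langle x_i,x_*\rangle$.

\begin{theorem}[{\cite[Corollary 3.1, Proposition 3.3, Theorem 3.1]{HLLLR}}]\label{T2.3}
Let $\alpha,a,\mu$ be as in \eqref{B-2}, and suppose that
\[
\delta\coloneqq\kappa g(\alpha)-\max_i|A_ix_*|>0.
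\]
Then \emph{(1)--(3)} hold for \eqref{B-3}, with $X$ and $\|\cdot\|_q$ in place of $U$ and $\|\cdot\|_{q,p}$.
\end{theorem}

\begin{remark}
We state uniqueness, and the condition on initial data for the sphere, on the closed set $\{\rho\le\alpha\}$; this is marginally more than \cite{HLLLR} asserts. In Theorems~\ref{T2.1} and~\ref{T2.3}, taking $\alpha$ near $\pi$ gives convergence at large coupling for every configuration that avoids the eigenvalue $-1$, respectively the point $-x_*$.
\end{remark}

\section{Winfree oscillators on unitary groups}\label{sec:3}

In this section we study the single equation
\begin{equation}\label{C-1}
\dot U=[B,U]+\Omega U+\frac{\kappa}{2}R(U)(\one-U^2)
\end{equation}
on the unitary group of $\mathcal A$. Here $B,\Omega\in\mathcal A$ are skew-Hermitian, $\kappa>0$, and $R$ is real-valued. The commutator is included for the sake of the sphere, and no bound on $B$ is assumed. The vector field is tangent to the group, because its product with $U^\dagger$ on the right is the skew-Hermitian matrix $B-UBU^\dagger+\Omega+\frac\kappa2R(U)(U^\dagger-U)$.

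Fix $0<a<\alpha<\pi$ with $a<\pi/2$, and write
\[
c\coloneqq\cos a,\qquad s\coloneqq\sin a,\qquad K\coloneqq\{U\in\mathcal A\text{ unitary}:\rho(U)\le a\}.
\]
Our assumptions on \eqref{C-1} are the following.
\begin{itemize}
\item $(\mathcal F1)$: on $\{\rho<\pi\}$, the function $R$ is locally Lipschitz and $R\ge J\circ\rho$, where $J\ge0$ is continuous and non-increasing.
\item $(\mathcal F2)$: $\kappa J(\theta)\sin\theta-\|\Omega\|_{\op}\ge\delta>0$ for $\theta\in[a,\alpha]$.
\item $(\mathcal F3)$: $|R(U)-R(V)|\le L\|U-V\|_{1,1}$ on $K$, and $\mu\coloneqq cJ(a)-sL>0$.
\end{itemize}

\subsection{The trace inequality}
The first lemma does not involve the dynamics. It will supply $(\mathcal F3)$ in the setting of Theorem~\ref{T2.1}.

\begin{lemma}\label{L3.1}
For $U,V\in K$ and $h\ge0$,
\begin{equation}\label{C-2}
\|\one-hV\|_{\op}^2\le1-2hc+h^2,\qquad |\Re\tau(U-V)|\le s\|U-V\|_{1,1}.
\end{equation}
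\end{lemma}

\begin{proof}
The first bound follows by diagonalizing $V$, since $|1-he^{\mathrm i\theta}|^2=1-2h\cos\theta+h^2$. At $h=c$ it gives $\|\one-cV^\dagger\|_{\op}\le s$. As $V^\dagger U$ is unitary, $\Re\tau(V^\dagger(U-V))=\Re\tau(V^\dagger U)-1\le0$. Hence, by \eqref{A-2},
\[
\Re\tau(U-V)\le\Re\tau\big((\one-cV^\dagger)(U-V)\big)\le s\|U-V\|_{1,1}.
\]
Exchanging $U$ and $V$ finishes the proof.
\end{proof}

\subsection{Trapping and finite-time entrance}
Set $v\coloneqq(1-a/\pi)\delta$. Since $v<\delta$, continuity and $(\mathcal F2)$ provide $\alpha'\in(\alpha,\pi)$ such that
\begin{equation}\label{C-3}
\kappa J(\theta)\sin\theta-\|\Omega\|_{\op}>v,\qquad\theta\in[a,\alpha'].
\end{equation}

\begin{lemma}\label{L3.2}
If $\beta\in[a,\alpha']$ and $\rho(U(0))<\beta$, then the solution of \eqref{C-1} is global and
\[
\rho(U(t))<b(t)\coloneqq\max\{a,\beta-vt\},\qquad t\ge0.
\]
In particular, letting $\beta\downarrow a$ shows that $K$ is positively invariant.
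\end{lemma}

\begin{proof}
The solution continues as long as it stays in the compact set $\{\rho\le\alpha'\}$. It is therefore enough to exclude a first time $t_0>0$ at which $\rho(U(t_0))=b(t_0)\eqqcolon\theta$. At such a time, choose a unit vector $\xi$ with $U(t_0)\xi=\lambda\xi$ and $\lambda=e^{\pm\mathrm i\theta}$. By \eqref{A-3}, the function
\[
f(t)\coloneqq\Re\big(\xi^\dagger U(t)\xi\big)-\cos b(t)
\]
is positive before $t_0$ and zero at $t_0$. Thus its left derivative satisfies $f'_-(t_0)\le0$.

By unitarity, we also have $\xi^\dagger U(t_0)=\lambda\xi^\dagger$, so $\xi^\dagger[B,U(t_0)]\xi=0$. Since $\xi^\dagger\Omega\xi$ is purely imaginary, $(\mathcal F1)$ and \eqref{C-3} give the contradiction
\begin{align*}
f'_-(t_0)&=\Re(\lambda\,\xi^\dagger\Omega\xi)+\kappa R(U(t_0))\sin^2\theta+b'_-(t_0)\sin\theta\\
&\ge\big(-\|\Omega\|_{\op}+\kappa J(\theta)\sin\theta-v\big)\sin\theta>0.\qedhere
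\end{align*}
\end{proof}

\subsection{Exponential stability}
Next we show that the flow contracts $K$ in each norm $\|\cdot\|=\|\cdot\|_{q,p}$.

\begin{lemma}\label{L3.3}
Any two solutions $U,V$ of \eqref{C-1} starting in $K$ satisfy
\[
\|U(t)-V(t)\|\le e^{-\kappa\mu t}\|U(0)-V(0)\|,\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
Both solutions stay in $K$. Put $W=U-V$ and $r=\kappa R(U)/2\ge\kappa J(a)/2$. Since $U^2-V^2=UW+WV$,
\[
\dot W=(B+\Omega-rU)W-W(B+rV)+E,\qquad E\coloneqq\frac\kappa2\big(R(U)-R(V)\big)(\one-V^2).
\]
The identity $|1-e^{2\mathrm i\theta}|=2|\sin\theta|$ gives $\|\one-V^2\|_{\op}\le2s$, so $\|E\|\le\kappa sL\|W\|$ by $(\mathcal F3)$ and \eqref{A-2}. As $h\downarrow0$, with the right side evaluated at time $t$,
\[
W(t+h)=e^{h(B+\Omega)}(\one-hrU)\,W\,(\one-hrV)e^{-hB}+hE+o(h).
\]
The exponentials are unitary. Hence \eqref{A-2} and the first bound in \eqref{C-2} yield
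\[
\|W(t+h)\|\le(1-2hrc+h\kappa sL)\|W(t)\|+o(h).
\]
Thus $D^+\|W\|\le-\kappa\mu\|W\|$, and Gronwall's inequality applies.
\end{proof}

\subsection{Relaxation dynamics}
We now put the lemmas together.

\begin{proposition}\label{P3.1}
Under $(\mathcal F1)$--$(\mathcal F3)$, assertions \emph{(1)--(3)} of Theorem~\ref{T2.1} hold for \eqref{C-1}. In particular, they hold for every $B$ when $R=1+\Re\tau$, the constants $\alpha,a,\mu$ are as in \eqref{B-2}, and $\delta=\kappa g(\alpha)-\|\Omega\|_{\op}>0$.
\end{proposition}

\begin{proof}
$\bullet$ \textbf{Step A} (Entrance): Lemma~\ref{L3.2} with $\beta=\alpha'$ gives (1) with
\[
T=\frac{\alpha'-a}{v}<\frac{\pi-a}{v}=\frac\pi\delta.
\]
If $\rho(U(0))<a$, the choice $\beta=a$ gives $T=0$.

\smallskip
\noindent$\bullet$ \textbf{Step B} (Equilibrium and relaxation): Let $\Phi_t$ be the flow. By Lemma~\ref{L3.3}, $\Phi_1$ is a strict contraction of the nonempty compact set $K$, so it has a unique fixed point $U^\infty\in K$. For $t\ge0$, the point $\Phi_t(U^\infty)\in K$ is also fixed by $\Phi_1$ and so equals $U^\infty$. Hence $U^\infty$ is an equilibrium. By (1), every equilibrium with $\rho\le\alpha$ has $\rho<a$, and therefore equals $U^\infty$. This proves (2). Lemma~\ref{L3.3}, applied to $U(T+\cdot)$ and $U^\infty$, is (3).

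\smallskip
\noindent$\bullet$ \textbf{Step C} (The case $R=1+\Re\tau$): Condition $(\mathcal F1)$ holds with $J=1+\cos$, and $(\mathcal F2)$ holds because $g\ge g(\alpha)$ on $[a,\alpha]$. Lemma~\ref{L3.1} gives $(\mathcal F3)$ with $L=s$, since $c(1+c)-s^2=(2c-1)(1+c)>0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2.1} and~\ref{T2.2}]
System \eqref{B-1} is \eqref{C-1} with $B=0$, $\Omega=\diag(\Omega_1,\dots,\Omega_N)$, and $R(U)=\frac1N\sum_jI(U_j)$. Theorem~\ref{T2.1} is the case $R=1+\Re\tau$. In Theorem~\ref{T2.2}, $\mu>0$ forces $a<\pi/2$, condition $(\mathcal F1)$ is inherited from $I$, and $(\mathcal F2)$ follows from unimodality. The Lipschitz bound for $I$ on $\{\rho<a\}$ extends to the closure by continuity, which gives $(\mathcal F3)$ with $L=d\Lip_aI$.
\end{proof}

\section{Winfree oscillators on the unit spheres}\label{sec:4}

In this section we realize \eqref{B-3} inside \eqref{C-1}. Take Hermitian matrices $\gamma_1,\dots,\gamma_d$ that square to $\one$ and anticommute pairwise, for instance the $2^d\times2^d$ matrices
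\[
\gamma_k=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(k-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(d-k)}.
\]
Define real-linear maps on $\mathbb R^d$ by $\gamma(x)=\sum_kx^k\gamma_k$ and $\iota(x)=\gamma(x_*)\gamma(x)$. The relation $\gamma(x)\gamma(y)+\gamma(y)\gamma(x)=2\langle x,y\rangle\one$ gives
\begin{equation}\label{D-1}
\iota(x_*)=\one,\qquad\iota(x)^\dagger\iota(x)=|x|^2\one,\qquad\iota(x)+\iota(x)^\dagger=2\langle x,x_*\rangle\one.
\end{equation}

\begin{lemma}\label{L4.1}
For a real skew-symmetric matrix $A$, the matrices
\[
B_A\coloneqq\frac14\sum_{k,l}A_{kl}\gamma_k\gamma_l,\qquad\Omega_A\coloneqq\iota(Ax_*)
\]
are skew-Hermitian, and $\|\Omega_A\|_{\op}=|Ax_*|$. If $|x|=1$, then $U=\iota(x)$ is unitary and
\[
\iota(Ax)=[B_A,U]+\Omega_AU,\qquad\iota\big(x_*-\langle x,x_*\rangle x\big)=\tfrac12(\one-U^2).
\]
\end{lemma}

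\begin{proof}
Skew-symmetry of $A$ gives $B_A^\dagger=-B_A$ and $Ax_*\perp x_*$. The claims about $\Omega_A$ and the unitarity of $U$ then follow from \eqref{D-1}. Summing $[\gamma_k\gamma_l,\gamma(y)]=2y^l\gamma_k-2y^k\gamma_l$ against $A_{kl}/4$ gives $[B_A,\gamma(y)]=\gamma(Ay)$. Since $\gamma(Ax_*)$ anticommutes with $\gamma(x_*)$,
\[
[B_A,U]=\gamma(Ax_*)\gamma(x)+\gamma(x_*)\gamma(Ax)=-\Omega_AU+\iota(Ax).
\]
Finally, \eqref{D-1} gives $\iota(x_*-\langle x,x_*\rangle x)=\one-\frac12(U+U^\dagger)U=\frac12(\one-U^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.3}]
Use blocks of size $2^d$ in the definitions of $\mathcal A$, $\tau$, and $\|\cdot\|_{q,p}$, and put $\iota X=\diag(\iota(x_1),\dots,\iota(x_N))$. For $X,Y\in(\mathbb S^{d-1})^N$, \eqref{D-1} shows that
\[
\rho(\iota X)=\rho(X),\qquad\Re\tau(\iota X)=\frac1N\sum_{j=1}^N\langle x_j,x_*\rangle,\qquad\|\iota X-\iota Y\|_{q,p}=\|X-Y\|_q.
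\]
By Lemma~\ref{L4.1}, the injective linear map $\iota$ carries the vector field of \eqref{B-3} to that of \eqref{C-1} with
\[
R=1+\Re\tau,\qquad B=\diag(B_{A_i}),\qquad\Omega=\diag(\Omega_{A_i}),\qquad\|\Omega\|_{\op}=\max_i|A_ix_*|.
\]
So Proposition~\ref{P3.1} applies with the required $\delta$ and $\mu$. Its equilibrium is the limit of $\iota X(t)$ for the solution starting at $(x_*,\dots,x_*)$. By compactness, it equals $\iota X^\infty$ for some $X^\infty\in(\mathbb S^{d-1})^N$. Assertions (1)--(3) now pull back under $\iota$.
\end{proof}

\section{Concluding remarks}\label{sec:5}

Both terms of the rate $\mu=c(1+c)-s^2$ are governed by the elementary bound $\|\one-hV\|_{\op}^2\le1-2hc+h^2$. The limit $h\downarrow0$ gives the dissipation, and the minimizing value $h=c$ gives the Lipschitz constant of the order parameter. Lemma~\ref{L4.1} also explains why the sphere threshold involves only $|A_ix_*|$: the rest of $A_i$ enters through a commutator, which changes neither spectra nor unitarily invariant norms.

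The paper \cite{HLLLR} contains two further relaxation results, which are local and play no role in the theorems above. We do not revisit its Theorem 6.1 on Lie groups. Its Theorem 7.1 on coordinate balls already has an elementary proof; we condense that proof below for completeness, without any claim of novelty.

\appendix
\section{The local theorem on general manifolds}\label{app}

In a chart with image the open unit ball $D\subset\mathbb R^m$, the abstract model is
\begin{equation}\label{E-1}
\dot x_i=F_i(x_i)+\kappa R(X)S(x_i),\qquad R(X)=\frac1N\sum_{j=1}^NI(x_j).
\end{equation}

\begin{theorem}[{\cite[Theorem 7.1]{HLLLR}}]
Let $c_0,I_0>0$, and let $F_i,S:D\to\mathbb R^m$ and $I:D\to[I_0,\infty)$ be Lipschitz, with $S(0)=0$ and $\langle S(x)-S(y),x-y\rangle\le-c_0|x-y|^2$ on $D$. Suppose that
\[
\kappa c_0I_0>\max_i\|F_i\|_{L^\infty},\qquad
\mu_0\coloneqq\kappa\big(c_0I_0-\|S\|_{L^\infty}\Lip I\big)-\max_i\Lip F_i>0.
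\]
Then solutions of \eqref{E-1} starting in $D^N$ stay there for all time, there is a unique equilibrium $X^\infty\in D^N$, and $\|X(t)-X^\infty\|_q\le e^{-\mu_0t}\|X(0)-X^\infty\|_q$ for $t\ge0$ and $1\le q\le\infty$.
\end{theorem}

\begin{proof}
For every $r<1$ close to $1$, we have $\langle\dot x_i,x_i\rangle\le r(\|F_i\|_{L^\infty}-\kappa c_0I_0r)<0$ whenever $|x_i|=r$. The compact sets $(r\overline D)^N$ are thus positively invariant, and they exhaust $D^N$. For two solutions, put $w_i=x_i-y_i$. Expanding the square gives, as $h\downarrow0$,
\[
\big|w_i+h\kappa R(X)\big(S(x_i)-S(y_i)\big)\big|\le\big(1-h\kappa c_0I_0+O(h^2)\big)|w_i|.
\]
The remaining terms of $\dot w_i$ have total length at most $(\Lip F_i)|w_i|+\kappa\|S\|_{L^\infty}(\Lip I)\|X-Y\|_1$. The triangle inequality and $\|\cdot\|_1\le\|\cdot\|_q$ yield $D^+\|X-Y\|_q\le-\mu_0\|X-Y\|_q$. The fixed point argument of Proposition~\ref{P3.1} on one set $(r\overline D)^N$ produces $X^\infty$, and Gronwall's inequality gives both uniqueness and the estimate.
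\end{proof}

\end{document}
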